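\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\H{\mathcal H}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\Cper{C_{\rm per}}
\def\res{\mathbin{\llcorner}}
\def\step#1#2{\par\medskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\par\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the $\eps-\eps^\beta$ property]{A short proof of the $\eps-\eps^\beta$ property for clusters with double density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\eps-\eps^\beta$ property for clusters with double density, a theorem of Scattaglia and Pratelli. One family of diffeomorphisms covers every number of chambers and every H\"older exponent.
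\end{abstract}

\maketitle

\section{Introduction}

Comparison arguments in isoperimetric problems tend to produce competitors whose volume is slightly wrong, and one needs to know how much perimeter it costs to correct the error. The ``$\eps-\eps^\beta$ property'' says that an error $\eps$ can be corrected, far from a given point, at a cost of at most $C|\eps|^\beta$. It is a starting point for boundedness and regularity results, see for instance~\cite{CP,PS,FPS,BCM}.

We work in $\R^N$, $N\geq 2$, with two l.s.c. \emph{densities} $f:\R^N\to(0,+\infty)$ and $g:\R^N\times\S^{N-1}\to(0,+\infty)$. A set $E$ with reduced boundary $\partial^*E$ and outer normal $\nu_E$ has volume and perimeter
\begin{align*}
|E|=\int_E f(x)\,dx\,, && P(E)=\int_{\partial^*E} g(x,\nu_E(x))\,d\H^{N-1}(x)\,.
\end{align*}
For an \emph{$m$-cluster}, that is, a family $\E=(E_1,\dots,E_m)$ of essentially disjoint sets called \emph{chambers}, one puts
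\begin{align}\label{percl}
|\E|=\big(|E_1|,\dots,|E_m|\big)\,, && P(\E)=\frac 12\bigg(\sum_{i=1}^m P(E_i)+P\Big(\bigcup_{i=1}^m E_i\Big)\bigg)\,.
\end{align}

The classical case $\beta=1$ goes back to Almgren~\cite{Alm}. For densities which are only H\"older continuous, the property was introduced and proved by Cinti and Pratelli~\cite{CP}, who considered one set and $g(x,\nu)=f(x)$. Pratelli and Saracco~\cite{PS} then treated one set and two densities, and Scattaglia and Pratelli~\cite[Theorem~1.1]{SP} obtained the following result for clusters. The property itself is stated precisely in Definition~\ref{defprop}.

\begin{theorem}\label{main}
Let the densities $f$ and $g$ be l.s.c. and locally bounded, and let $g$ be locally $\alpha$-H\"older in the first variable, with $0\leq\alpha\leq 1$. Then every $m$-cluster $\E$ of finite perimeter has the $\eps-\eps^\beta$ property with
\begin{equation}\label{defbeta}
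\beta=\frac{\alpha+(N-1)(1-\alpha)}{\alpha+N(1-\alpha)}\,.
\end{equation}
If $\alpha=0$ and $g$ is continuous in the first variable, then also $\lim_{t\searrow 0}\Cper[t]=0$.
\end{theorem}

The proofs in~\cite{CP,PS,SP} cut out a cylinder, translate its content and glue it back. This requires a careful study of the horizontal and vertical sections of the sets. In~\cite{SP} the construction takes eight steps and gives the case $\alpha=0$. The case $\alpha>0$ is then reduced to the theorem of~\cite{PS} by means of an infiltration lemma.

Our purpose is to give a direct proof, which uses no sections, no infiltration lemma, and no previous result on the case $m=1$. We deform the whole cluster by a diffeomorphism which is a translation of length at most $\delta$ on a ball of radius about $\rho$, and which returns to the identity across \emph{a shell of thickness only $3\delta$}. In the ball the normals do not change, so the cost is of order $\delta^\alpha\rho^{N-1}$. In the shell the normals do change, and $g$ may be discontinuous in $\nu$. However, the map is $2$-Lipschitz, and the shell can be chosen so that the \emph{whole} perimeter inside it is of order $\delta\rho^{N-2}$. The volumes change by an amount of order $\delta\rho^{N-1}$. We let all the chambers move, and we reach the exact volumes by acting in $m$ balls at once and applying the Poincar\'e--Miranda Theorem. As a by-product, $m$ balls suffice in place of $m(m+1)/2+1$, and the new cluster is diffeomorphic to $\E$.

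Several ingredients come from earlier work. Deforming a cluster near finitely many points whose effects on the volumes span $\R^m$ is Almgren's scheme, see~\cite{Alm} and~\cite[Sections~29.5--29.6]{Mag}. The idea of translating a piece of the boundary, and the balance between $\delta$ and $\rho$ which leads to~\eqref{defbeta}, are from~\cite{CP} and~\cite[Section~1.1]{PS}. Placing a cut-off in a layer selected by averaging is a well-known device of De Giorgi. What we add is the observation that, with a layer as thin as the displacement, Almgren's scheme works for rough densities and replaces the cutting and gluing.

The paper is organized as follows. Section~\ref{secnot} contains the notation and the textbook facts that we use. In Section~\ref{secfirst} we choose the centers of the balls and compute the change of volume. In Section~\ref{secsecond} we construct the deformation, and in Section~\ref{secproof} we obtain Theorem~\ref{main} by choosing $\delta$ and $\rho$.

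\subsection{Notation and standard facts}\label{secnot}

Given a cluster $\E$, we set $E_0=\R^N\setminus\bigcup_{i=1}^m E_i$ and $\partial^*\E=\bigcup_{i=1}^m\partial^*E_i$. It is understood that the chambers have finite volume and that none of $E_0,E_1,\dots,E_m$ is negligible. The last condition is necessary, since otherwise there are arbitrarily small $\eps\in\R^m$ for which no cluster has volume $|\E|+\eps$. On every bounded set, $f$ and $g$ lie between two positive constants. In particular, the chambers have locally finite Euclidean perimeter. As in~\cite{SP}, H\"older continuity and continuity of $g$ in the first variable are meant uniformly in the second one (but see Remark~\ref{remcont}).

We use the following classical results. For the first one, see~\cite[Theorem~3.59]{AFP} and~\cite[Chapter~15 and Proposition~17.1]{Mag}. We call $\kappa$ the Lebesgue measure of the unit ball of $\R^{N-1}$.

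\begin{theorem}\label{thfp}
Let $G\subseteq\R^N$ have locally finite perimeter. Then $D\chi_G=-\nu_G\,\H^{N-1}\res\partial^*G$, and $\rho^{1-N}\H^{N-1}(\partial^*G\cap B(x,\rho))\to\kappa$ as $\rho\searrow 0$ for every $x\in\partial^*G$. If $\Phi$ is a smooth diffeomorphism of $\R^N$, then $\Phi(G)$ has locally finite perimeter, and $\partial^*\Phi(G)=\Phi(\partial^*G)$ up to $\H^{N-1}$-negligible sets.
\end{theorem}

\begin{theorem}[Poincar\'e--Miranda, see~\cite{Kul}]\label{thPM}
Let $W:[-\delta,\delta]^m\to\R^m$ be continuous. If, for every $k$, one has $W_k(t)\geq 0$ when $t_k=\delta$ and $W_k(t)\leq 0$ when $t_k=-\delta$, then $W$ has a zero.
\end{theorem}

This is just Brouwer's theorem applied to $t\mapsto\pi(t-W(t))$, where $\pi$ is the nearest-point projection onto the cube. Finally, we recall the property to be proved, see~\cite[Definition~1.6 and Remark~1.7]{SP}.

\begin{defin}\label{defprop}
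A cluster $\E$ has the \emph{$\eps-\eps^\beta$ property} if, for some $\bar r,\,\bar\eps,\,\Cper>0$, one can associate to every $w\in\R^N$ and every $\eps\in\R^m$ with $|\eps|<\bar\eps$ a cluster $\F$ which satisfies
\begin{align}\label{goal}
|\F|=|\E|+\eps\,, && P(\F)\leq P(\E)+\Cper|\eps|^\beta\,,
\end{align}
and which agrees with $\E$ outside at most $m(m+1)/2+1$ balls of radius at most $\bar r$, all disjoint from $B(w,\bar r)$. We denote by $\Cper[t]$ the infimum of the constants which are admissible in~\eqref{goal} for all $|\eps|\leq t$.
\end{defin}

\section{First step: the centers and the volume formula}\label{secfirst}

From now on $f$, $g$ and $\E$ are as in Theorem~\ref{main}. Let $\mu=\H^{N-1}\res\partial^*\E$. This is a Radon measure, and it has no atoms because $N\geq 2$. For $1\leq i\leq m$, let $\nu_i$ equal $\nu_{E_i}$ on $\partial^*E_i$ and $0$ elsewhere, so that $D\chi_{E_i}=-\nu_i\,\mu$. We call $A(x)$ the $m\times N$ matrix with rows $\nu_i(x)$, that is,
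\[
A(x)e=\big(\nu_1(x)\cdot e,\dots,\nu_m(x)\cdot e\big)\in\R^m\qquad\forall\,e\in\R^N\,.
\]
A point $x\in\partial^*\E$ is called \emph{good} if it is a Lebesgue point of $A$ with respect to $\mu$. By the Lebesgue--Besicovitch Theorem~\cite[Corollary~2.23]{AFP}, $\mu$-a.e. point is good. If $x\in\partial^*E_i$ is good, then the $\mu$-average of $|\nu_i|=\chi_{\partial^*E_i}$ on $B(x,\rho)$ tends to $1$. Hence, by Theorem~\ref{thfp}, every good point satisfies
\begin{align}\label{good}
\lim_{\rho\searrow 0}\frac{\mu(B(x,\rho))}{\rho^{N-1}}=\kappa\,, &&
\lim_{\rho\searrow 0}\frac 1{\rho^{N-1}}\int_{B(x,\rho)}|A(y)-A(x)|\,d\mu(y)=0\,.
\end{align}

\begin{lemma}\label{points}
Given a finite set $Z\subseteq\R^N$, there are distinct good points $x_1,\dots,x_m\notin Z$ and directions $e_1,\dots,e_m\in\S^{N-1}$ such that the vectors $v_k=A(x_k)e_k$ form a basis of $\R^m$.
\end{lemma}
\begin{proof}
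Suppose that $0\leq k<m$ points and directions have been chosen, with $v_1,\dots,v_k$ linearly independent, and take $\lambda\in\R^m\setminus\{0\}$ orthogonal to these vectors. The function $\sum_{i=1}^m\lambda_i\chi_{E_i}$ vanishes on $E_0$ and is non-zero on some chamber, so it is not a.e. constant. Its derivative $-\big(\sum_i\lambda_i\nu_i\big)\mu$ is therefore not zero. Since $\mu$ has no atoms, there is a good point $x_{k+1}\notin Z\cup\{x_1,\dots,x_k\}$ at which $\xi=\sum_i\lambda_i\nu_i(x_{k+1})\neq 0$. With $e_{k+1}=\xi/|\xi|$ we get $\lambda\cdot v_{k+1}=|\xi|>0$, so $v_1,\dots,v_{k+1}$ are linearly independent.
\end{proof}

The next formula is exact and contains no derivative of $f$. We write $\Phi(\E)$ for the cluster $(\Phi(E_1),\dots,\Phi(E_m))$.

\begin{lemma}\label{volume}
Let $e\in\S^{N-1}$, let $B$ be an open ball, and let $\varphi\in{\rm C}^\infty_c(B)$ satisfy $|\nabla\varphi|\leq 1/2$. Then $\Phi(x)=x+\varphi(x)e$ is a diffeomorphism of $\R^N$ with $\Phi(B)=B$, and
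\begin{align}\label{volform}
|\Phi(\E)|-|\E|=\int_B h(x)\,A(x)e\,d\mu(x)\,, && \text{where}\quad h(x)=\int_0^{\varphi(x)}f(x+se)\,ds\,.
\end{align}
\end{lemma}
\begin{proof}
The map $\Phi$ is bijective by the contraction principle, and $\det D\Phi=1+\partial_e\varphi>0$, so it is a diffeomorphism. It fixes every point outside $B$, hence $\Phi(B)=B$. If $f$ is smooth, then $h\in{\rm C}^\infty_c(B)$ and
\[
\partial_e h=(f\circ\Phi)\,\partial_e\varphi+f\circ\Phi-f=(f\circ\Phi)\det D\Phi-f\,.
\]
A change of variables and an integration by parts then give, for each $i$,
\[
\int_{\Phi(E_i)\cap B}f\,dx-\int_{E_i\cap B}f\,dx=\int_{E_i}\partial_e h\,dx=\int_B h\,\nu_i\cdot e\,d\mu\,,
\]
which is~\eqref{volform}. In general $f$, being positive and l.s.c., is the increasing limit of non-negative Lipschitz functions. Mollifying them, we find smooth functions which are equibounded on $B$ and converge to $f$ at \emph{every} point. The first and the last member above then pass to the limit by dominated convergence.
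\end{proof}

\section{Second step: the Translation Lemma}\label{secsecond}

In this section we prove the estimate from which all the cases of the theorem follow. Let $x_k,\,e_k,\,v_k$ be given by Lemma~\ref{points}. Let $\bar r>0$ be such that the balls $B(x_k,\bar r)$ are disjoint, call $U$ their union, and set
\[
\omega(\delta)=\sup\Big\{|g(y,\nu)-g(z,\nu)|:\ y,z\in U,\ |y-z|\leq\delta,\ \nu\in\S^{N-1}\Big\}\,.
\]

\begin{lemma}[Translation Lemma]\label{transl}
There are $\rho_0,\,c,\,C>0$ with the following property. Whenever $0<\delta\leq\rho\leq\rho_0$ and $\eps\in\R^m$ satisfies $|\eps|\leq c\,\delta\rho^{N-1}$, there is a diffeomorphism $\Phi$ of $\R^N$, equal to the identity outside a compact subset of $U$, such that
\begin{align}\label{key}
|\Phi(\E)|=|\E|+\eps\,, && P(\Phi(\E))\leq P(\E)+C\rho^{N-1}\bigg(\omega(\delta)+\frac\delta\rho\bigg)\,.
\end{align}
\end{lemma}
\begin{proof}
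Fix $M>\max\{1,\,1/\kappa,\,4^{N-1}\kappa\}$ such that $1/M\leq f\leq M$ on $U$ and $g\leq M$ on $U\times\S^{N-1}$. Consider on $\R^m$ the norm $\|\sum_k a_kv_k\|=\max_k|a_k|$, and fix $c>0$ such that $|v|\leq c$ implies $\|v\|\leq 1/(2M^2)$. By~\eqref{good} there is $0<\rho_0\leq\bar r/4$ such that, for every $\rho\leq\rho_0$ and every $k$,
\begin{gather}
\mu(B(x_k,\rho))\geq\frac{\rho^{N-1}}M\,,\qquad\qquad \mu(B(x_k,4\rho))\leq M\rho^{N-1}\,,\label{dens}\\
\int_{B(x_k,4\rho)}\|A(x)e_k-v_k\|\,d\mu(x)\leq\frac{\rho^{N-1}}{2mM^3}\,.\label{leb}
\end{gather}
Let now $\delta,\,\rho$ and $\eps$ be as in the statement.

\step{I}{The shells and the maps $\Phi_t$.}
For each $k$, the set $B(x_k,4\rho)\setminus B(x_k,\rho)$ contains $\lfloor\rho/\delta\rfloor\geq\rho/(2\delta)$ disjoint concentric shells of thickness $3\delta$. By~\eqref{dens}, one of them, say $S_k=B(x_k,r_k+3\delta)\setminus B(x_k,r_k)$, satisfies
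\begin{equation}\label{shell}
\mu(S_k)\leq 2M\delta\rho^{N-2}\,.
\end{equation}
Write $B_k=B(x_k,r_k)$, and take $\varphi_k\in{\rm C}^\infty_c(B(x_k,r_k+3\delta))$ with $0\leq\varphi_k\leq 1$, $\varphi_k=1$ on $B_k$, and $|\nabla\varphi_k|\leq 1/(2\delta)$. For $t\in[-\delta,\delta]^m$ we define
\[
\Phi_t(x)=x+\sum_{k=1}^m t_k\varphi_k(x)\,e_k\,.
\]
Lemma~\ref{volume} applies to $t_k\varphi_k$ in each of the disjoint balls $B(x_k,4\rho)\subseteq U$. So $\Phi_t$ is a $2$-Lipschitz diffeomorphism which maps each of these balls onto itself, and it is the identity outside the supports of the functions $\varphi_k$.

\step{II}{Choice of $t$ and the volume constraint.}
Let $h_k(x)=\int_0^{t_k\varphi_k(x)}f(x+se_k)\,ds$. This function vanishes outside $B(x_k,4\rho)$, and for $x$ in this ball the segment from $x$ to $\Phi_t(x)$ stays in the ball. Hence $|h_k|\leq M\delta$, and $h_k(x)$ is an $M$-Lipschitz function of $t_k$. By Lemma~\ref{volume}, the function
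\[
W(t)=|\Phi_t(\E)|-|\E|-\eps=\sum_{k=1}^m\int h_k(x)\,A(x)e_k\,d\mu(x)-\eps
\]
is then continuous. Moreover, by~\eqref{leb} and the choice of $c$,
\begin{equation}\label{error}
\bigg\|W(t)-\sum_{k=1}^m\Big(\int h_k\,d\mu\Big)v_k\bigg\|\leq m\,M\delta\,\frac{\rho^{N-1}}{2mM^3}+\|\eps\|\leq\frac{\delta\rho^{N-1}}{M^2}\,.
\end{equation}
If $t_k=\delta$, then $h_k\geq 0$ everywhere and $h_k\geq\delta/M$ on $B(x_k,\rho)$, so $\int h_k\,d\mu\geq\delta\rho^{N-1}/M^2$ by~\eqref{dens}. In view of~\eqref{error}, the $k$-th coordinate of $W(t)$ in the basis $v_1,\dots,v_m$ is non-negative. In the same way, it is non-positive if $t_k=-\delta$. Theorem~\ref{thPM} provides $t$ with $W(t)=0$, and we set $\Phi=\Phi_t$.

\step{III}{The cost in perimeter.}
Let $G$ be one of the $m+1$ sets $E_1,\dots,E_m,\,\bigcup_{i=1}^m E_i$ which appear in~\eqref{percl}. The measure $|D\chi_G|=\H^{N-1}\res\partial^*G$ is concentrated on $\partial^*\E$, because $\chi_G$ is a sum of functions $\chi_{E_i}$. So it is at most $\mu$. By Theorem~\ref{thfp}, $P(\Phi(G))$ is an integral over $\Phi(\partial^*G)$, and we divide $\partial^*G$ into three parts.

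Near each point outside $\bigcup_k(B_k\cup S_k)$ the map $\Phi$ is the identity, so these points contribute equally to $P(G)$ and to $P(\Phi(G))$. On the open ball $B_k$ the map is the translation by $t_ke_k$, which preserves areas and normals. So the contribution of $\partial^*G\cap B_k$ changes by
\begin{equation}\label{inner}
\int_{\partial^*G\cap B_k}\Big(g(x+t_ke_k,\nu_G(x))-g(x,\nu_G(x))\Big)\,d\H^{N-1}(x)\leq\omega(\delta)\,\mu(B_k)\,.
\end{equation}
Finally, since $\Phi$ is $2$-Lipschitz and $g\leq M$, the whole contribution of $\Phi(\partial^*G\cap S_k)$ is at most $2^{N-1}M\mu(S_k)$. By~\eqref{dens} and~\eqref{shell} we obtain
\[
P(\Phi(G))-P(G)\leq m\Big(M\omega(\delta)\rho^{N-1}+2^NM^2\delta\rho^{N-2}\Big)\,.
\]
Adding over the sets $G$ and dividing by $2$ gives~\eqref{key} with $C=2^{N-1}m(m+1)M^2$.
\end{proof}

\section{Proof of the main theorem}\label{secproof}

It only remains to avoid the point $w$ and to choose the two lengths.

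\begin{proof}[Proof of Theorem~\ref{main}]
We apply Lemma~\ref{points} twice, the second time with $Z$ equal to the set of points found the first time. This gives two disjoint families of $m$ points. Let $\bar r>0$ be less than a quarter of the least distance between these $2m$ points. A ball $B(w,\bar r)$ meets at most one of the $2m$ balls of radius $\bar r$ centered at them, so it is disjoint from the set $U$ of at least one family. We use Lemma~\ref{transl} with that family. Taking the smaller of the two values of $\rho_0$ and of $c$, and the larger of the two values of $C$ and of $\omega(\delta)$, we make these quantities independent of $w$. The cluster $\F=\Phi(\E)$ agrees with $\E$ outside $m$ balls of radius $\bar r$ which are disjoint from $B(w,\bar r)$, so we only have to obtain~\eqref{goal}.

By assumption, $\omega(\delta)\leq H\delta^\alpha$ for some constant $H$. Set $\bar\eps=c\rho_0^N$. For $\eps=0$ we take $\F=\E$. For $0<|\eps|<\bar\eps$ we define $s\in(0,1)$, $\delta$ and $\rho$ by
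\begin{align*}
|\eps|=\bar\eps\,s^{\alpha+N(1-\alpha)}\,, && \delta=\rho_0\,s\,, && \rho=\rho_0\,s^{1-\alpha}\,.
\end{align*}
Then $\delta\leq\rho\leq\rho_0$, $|\eps|=c\,\delta\rho^{N-1}$ and $\delta/\rho=s^\alpha$. Lemma~\ref{transl} gives $|\F|=|\E|+\eps$ and
\[
P(\F)-P(\E)\leq C\rho_0^{N-1}(H\rho_0^\alpha+1)\,s^{\alpha+(N-1)(1-\alpha)}=C\rho_0^{N-1}(H\rho_0^\alpha+1)\bigg(\frac{|\eps|}{\bar\eps}\bigg)^\beta\,.
\]
This is the $\eps-\eps^\beta$ property, for every $0\leq\alpha\leq 1$.

Let now $\alpha=0$ and let $g$ be continuous in the first variable, so that $\omega(\delta)\to 0$ as $\delta\searrow 0$. Fix $0<\theta\leq 1$. For $0<|\eps|\leq\theta\bar\eps$ we apply Lemma~\ref{transl} with $\rho=(|\eps|/(c\theta))^{1/N}$ and $\delta=\theta\rho$, and we find
\begin{equation}\label{small}
P(\F)-P(\E)\leq C\,\frac{\omega(\delta)+\theta}{(c\theta)^{\frac{N-1}N}}\,|\eps|^{\frac{N-1}N}\,.
\end{equation}
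Since $\rho$ and $\delta$ tend to $0$ with $|\eps|$, this gives $\limsup_{t\searrow 0}\Cper[t]\leq Cc^{-\frac{N-1}N}\theta^{1/N}$. As $\theta$ is arbitrary, the proof is complete.
\end{proof}

We end with three observations, none of which is needed above.

\begin{remark}
Estimate~\eqref{small} also gives a rate of convergence. For small $t$, take $\theta=\omega(t^{1/N})+t/\bar\eps$, so that $t\leq\theta\bar\eps$ and $\theta^{N-1}\leq\min\{1,c\}$. If $0<|\eps|\leq t$, then $\delta^N=\theta^{N-1}|\eps|/c\leq t$, hence $\omega(\delta)\leq\theta$. Therefore
\[
\Cper[t]\lesssim\big(\omega(t^{1/N})+t\big)^{1/N}\,.
\]
This corresponds to the rate in~\cite[Remark~4.2]{SP}. The term $t$ is needed when $\omega\equiv 0$, as a Euclidean ball shows.
\end{remark}

\begin{remark}\label{remcont}
The last claim of Theorem~\ref{main} holds even if $g(\cdot,\nu)$ is only continuous for each fixed $\nu$, with no uniformity. With $G$ ranging over the sets of Step~III, define
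\[
\psi_n(x)=\sum_{G:\ x\in\partial^*G}\ \sup_{|z|\leq 1/n}\big|g(x+z,\nu_G(x))-g(x,\nu_G(x))\big|\,.
\]
These functions are Borel, since countably many $z$ suffice. They are locally bounded and decrease pointwise to $0$. We require good points to be also Lebesgue points of every $\psi_n$, which only discards a $\mu$-negligible set. For $\rho\leq 1/n$ the integral in~\eqref{inner} is at most $\int_{B(x_k,4\rho)}\psi_n\,d\mu$, and
\[
\limsup_{\rho\searrow 0}\rho^{1-N}\int_{B(x_k,4\rho)}\psi_n\,d\mu\leq M\psi_n(x_k)\,,
\]
which tends to $0$ as $n\to\infty$. So in~\eqref{key} and~\eqref{small} one can replace $\omega(\delta)$ by a quantity which tends to $0$ with $\rho$, and the conclusion follows as before.
\end{remark}

\begin{remark}
For a single set $E$, any good point $x_1$ can be used, with $e_1=\nu_E(x_1)$. The modification can then be confined to any prescribed open ball $B$ with $\H^{N-1}(B\cap\partial^*E)>0$. Thus the argument also proves the local statement of~\cite[Theorem~A]{PS}.
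\end{remark}

\begin{thebibliography}{9}

\bibitem{Alm} F.~J. Almgren, Jr., \emph{Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints}, Mem. Amer. Math. Soc. \textbf{4} (1976), no.~165.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BCM} B. Bulanyi, E. Cinti, E.~M. Merlino, \emph{Regularity results for some anisotropic isoperimetric problems with double density}, arXiv:2612.41126.

\bibitem{CP} E. Cinti, A. Pratelli, \emph{The $\eps-\eps^\beta$ property, the boundedness of isoperimetric sets in $\R^N$ with density, and some applications}, J. Reine Angew. Math. \textbf{728} (2017), 65--103.

\bibitem{FPS} V. Franceschi, A. Pratelli, G. Stefani, \emph{On the Steiner property for planar minimizing clusters. The isotropic case}, arXiv:2106.08103.

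\bibitem{Kul} W. Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly \textbf{104} (1997), 545--550.

\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{PS} A. Pratelli, G. Saracco, \emph{The $\eps-\eps^\beta$ property in the isoperimetric problem with double density, and the regularity of isoperimetric sets}, Adv. Nonlinear Stud. \textbf{20} (2020), 539--555.

\bibitem{SP} V. Scattaglia, A. Pratelli, \emph{The $\eps-\eps^\beta$ property for clusters with double density}, arXiv:2510.07907.

\end{thebibliography}

\end{document}
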